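# The asymptotic value of the Bárány–Lehel box-cover number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g(d)$ be the least integer such that every finite $S\subset\mathbb R^d$ is covered by the axis-parallel boxes spanned by pairs from some set of at most $g(d)$ of its points. Pálvölgyi and Gyárfás proved that $g(d)=O(2^{2^{d-1}}d\log d)$, while the known lower bound was $2^{2^{d-1}}$. We close this gap and determine the leading constant:
$$g(d)=(1+o(1))\,2^{2^{d-1}}\,d\log_2 d .$$
The proof rests on an exact formula for $g(d)$ as a sum of domination numbers indexed by odd Boolean functions. We determine almost all terms of this sum asymptotically.

## 1. Introduction

Logarithms are to base 2 unless another base is shown, and $[t]=\{1,\dots,t\}$. For $p,q\in\mathbb R^d$, let $\operatorname{box}(p,q)$ be the smallest closed axis-parallel box containing $p$ and $q$. A *box cover* of a finite set $S\subset\mathbb R^d$ is a subset $P\subseteq S$ with $S\subseteq\bigcup_{p,q\in P}\operatorname{box}(p,q)$. The *box-cover number* $g(d)$ is the least integer such that every finite $S\subset\mathbb R^d$ has a box cover of size at most $g(d)$.

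### Previous results

Bárány and Lehel [3] proved that $g(d)$ is finite. Their bound was improved to $2^{2^{d+2}}$ by Pach [7], and to $2^{2^d+d+\log d+\log\log d+O(1)}$ by Alon, Brightwell, Kierstead, Kostochka and Winkler [2]. To our knowledge, the best bounds until now were
$$2^{2^{d-1}}\le g(d)=O\big(2^{2^{d-1}}d\log d\big). \tag{1}$$
The upper bound is the main theorem of Pálvölgyi and Gyárfás [8]. The lower bound comes from the classical configuration of $2^{2^{d-1}}$ points, none of which lies in the box of two others (see [3, 8]). In dimension three the known bounds were $16\le g(3)\le64$ [8].

The related tournament problems have advanced since then. Bousquet, Lochet and Thomassé [5] proved the Erdős–Sands–Sauer–Woodrow conjecture, and with it the conjectures of [8]. Colinot and Newman [6] give a better quantitative bound for that theorem. Ai and Yi [1] proved that the maximum domination number of a $k$-majority tournament is $\Theta(k\log k)$. These results do not improve (1).

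### New results

**Theorem 1.** *For every $d\ge2$,*
$$g(d)\le 2^{2^{d-1}}\,d\,(\log d+\log\log d+7),$$
*and for every sufficiently large $d$,*
$$g(d)\ge 2^{2^{d-1}}\,d\,(\log d-7\log\log d).$$
*In particular, $g(d)=(1+o(1))\,2^{2^{d-1}}d\log_2d$.*

Thus the upper bound in (1) is sharpened to its optimal leading constant, and the lower bound is raised by a factor $(1+o(1))\,d\log d$.

Call a finite set $S\subset\mathbb R^d$ *generic* if any two of its points differ in every coordinate. For points $x,p$ that differ in every coordinate, put
$$\sigma(x,p)=(\operatorname{sgn}(x_i-p_i))_{i=1}^d\in\{\pm1\}^d .$$
Let $\mathcal F_d$ be the set of *odd* functions $f:\{\pm1\}^d\to\{\pm1\}$, meaning that $f(-v)=-f(v)$. Then $|\mathcal F_d|=2^{2^{d-1}}$.

For $f\in\mathcal F_d$ and generic $S$, let $T_f(S)$ be the tournament on $S$ in which $x\to p$ (read "$x$ beats $p$") if $f(\sigma(x,p))=1$. These are the *$d$-coordinate tournaments* of [8]. A vertex set is *dominating* if every vertex outside it is beaten by one of its members. Write $\operatorname{dom}T$ for the least size of a dominating set of $T$, and put
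$$\gamma(f)=\max_{S\text{ generic}}\operatorname{dom}T_f(S).$$
The maximum is finite by [8], or by Section 3 below.

**Theorem 2.** *For every $d\ge1$, we have $g(d)=\sum_{f\in\mathcal F_d}\gamma(f)$.*

The inequality "$\le$" is the argument of [8, Theorem 1]. The reverse inequality is new.

**Theorem 3.**

*(a) If $d\ge2$, then $\gamma(f)\le d(\log d+\log\log d+7)$ for every $f\in\mathcal F_d$.*

*(b) If $d$ is sufficiently large, there is a generic $S\subset\mathbb R^d$ such that*
$$\operatorname{dom}T_f(S)\ge d(\log d-7\log\log d)+1$$
*for all but at most a $2^{-d}$ fraction of the functions $f\in\mathcal F_d$.*

Theorem 1 follows by summing over $f$. For the lower bound, note that $(1-2^{-d})(x+1)\ge x$ whenever $x+1\le2^d$.

The main work is Theorem 3(b). The theorem of Ai and Yi gives $\gamma(f)=\Omega(d\log d)$ for the majority function, whereas Theorem 1 requires almost every $f$ and the exact leading constant. Our proof does not use their result.

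In Section 5 we also show that $g(3)\ge36$, and that the inequality $r(k)\le2^kp(k)$ of [8] for transitively coloured tournaments is an equality.

## 2. The exact formula

**Proof of Theorem 2.** Let $S$ be generic and let $P\subseteq S$. A point $x\in S\setminus P$ lies in $\operatorname{box}(p,q)$, where $p,q\in P$, exactly when $\sigma(x,p)=-\sigma(x,q)$. So $x$ is uncovered exactly when $\{\sigma(x,p):p\in P\}$ contains no antipodal pair. This happens exactly when some $f\in\mathcal F_d$ equals $1$ on that set. Hence
$$P\text{ is a box cover of }S\iff P\text{ is dominating in }T_f(S)\text{ for every }f\in\mathcal F_d. \tag{2}$$

*Upper bound.* By (2), a union of minimum dominating sets, one for each $f$, is a box cover of size at most $\sum_f\gamma(f)$. If $S$ is not generic, perturb it to a generic set while keeping all strict inequalities between coordinates. If a perturbed point lies in the box of two perturbed points, the same holds for the original points, because boxes are closed. Thus $g(d)\le\sum_f\gamma(f)$.

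*Lower bound.* We take the classical lexicographic configuration and replace each of its points by a different extremal set. Let $v_1,\dots,v_k$, with $k=2^{d-1}$, represent the antipodal pairs of $\{\pm1\}^d$. Put
$$c_f=\sum_{h=1}^k3^hf(v_h)\,v_h .$$
By scaling and translating, choose a generic $S_f\subset c_f+[0,1]^d$ with $\operatorname{dom}T_f(S_f)=\gamma(f)$. Let $S=\bigcup_fS_f$.

Suppose $x\in S_f$ and $p\in S_{f'}$ with $f\ne f'$. Let $h$ be the largest index with $f(v_h)\ne f'(v_h)$. Then
$$\big\|x-p-2\cdot3^hf(v_h)v_h\big\|_\infty\le1+2\sum_{j=1}^{h-1}3^j<3^h .$$
Therefore $\sigma(x,p)=f(v_h)v_h$, and so $f(\sigma(x,p))=f(v_h)^2=1$.

It follows that the sets $S_f$ are disjoint, that $S$ is generic, and that no arc of $T_f(S)$ enters $S_f$ from outside. If $P$ is a box cover of $S$, then by (2) the set $P\cap S_f$ dominates $T_f(S_f)$ for every $f$. Hence $|P|\ge\sum_f\gamma(f)$. ∎

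## 3. The upper bound

As in [2, 8], we sample from a fractional dominating distribution. To get the sharp constant, we replace the $\varepsilon$-net theorem by a standard discretization into quantiles.

**Proof of Theorem 3(a).** Fix $f$ and a nonempty generic $S$. Put $\lambda=\log d\ge1$ and $t=\lfloor d(\lambda+\log\lambda+7)\rfloor$. Let $N^-[x]$ consist of $x$ and the vertices that beat $x$ in $T_f(S)$.

Apply the minimax theorem to the skew-symmetric adjacency matrix of the tournament. It gives a probability measure $\mu$ on $S$ under which the in-neighbours of each vertex have at least as much mass as its out-neighbours. Thus $\mu(N^-[x])\ge1/2$ for all $x$.

Order $S$ by the $i$th coordinate. For each $j\in[2t-1]$, select the first point at which the cumulative mass is at least $j/(2t)$. Make each selected point a singleton class, and make each maximal run of unselected points a class. This partitions $S$ into fewer than $4t$ intervals of the $i$th order. Each class is a singleton or has mass at most $1/(2t)$. The common refinement of these $d$ partitions has at most $(4t)^d$ parts.

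We claim that for each part $C$,
$$\mu\Big(\bigcap_{x\in C}N^-[x]\Big)\ge\frac12-\frac d{2t}. \tag{3}$$
This is clear if $|C|=1$. Otherwise, let $H$ be the union of the $d$ classes containing $C$, so that $\mu(H)\le d/(2t)$. For $p\notin H$, the vector $\sigma(p,x)$ is the same for all $x\in C$. Hence, for any $x_0\in C$, the intersection in (3) contains $N^-[x_0]\setminus H$. This proves (3).

Draw $t$ independent points from $\mu$. By (3), they fail to dominate with probability at most
$$(4t)^d\Big(\frac12+\frac d{2t}\Big)^t\le(4et)^d\,2^{-t}.$$
Since $d\ge2$, we have $\lambda+\log\lambda+6.5\le t/d\le8\lambda$. As $\log(4e)<3.5$, this gives
$$\log(4et)<3.5+\lambda+\log(8\lambda)\le t/d .$$
So the failure probability is less than $1$, and $\operatorname{dom}T_f(S)\le t$. ∎

## 4. The lower bound

Throughout this section $d$ is sufficiently large. Put
$$\lambda=\log d,\qquad b=\lceil d/\lambda\rceil,\qquad a=d-b-1,\qquad L=\lceil\lambda^5\rceil,\qquad n=2^{d^3}.$$
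Let $t$ be the least multiple of $L$ with $t\ge d(\lambda-7\log\lambda)$. Then
$$a\ge(1-2/\lambda)d\ge d/2,\qquad 2d\le t\le d(\lambda-6\log\lambda-11)\le d\lambda . \tag{4}$$

The plan is as follows. A set $P$ of $t$ points cuts space into about $t^d$ cells. For a random $f$, we look for a cell that contains a point of $S$ and whose points beat all of $P$.

- Lemma 4 uses $a$ coordinates to find such a cell with probability at least $2^{-b/10-1}$, however $P$ is ordered in those coordinates.
- Lemma 5 uses $b$ further coordinates to make $2^{b/5}$ independent attempts. This allows a union bound over $P$.
- Lemma 6 supplies a set $S$ for which enough cells are occupied, at the cost of the one remaining coordinate.

### 4.1 A second-moment lemma

Let $P$ be a set of size $t$, and let $\rho_1,\dots,\rho_a:P\to[t]$ be arbitrary bijections. For $y\in[t]^a$ and $p\in P$, define $s(y,p)\in\{\pm1\}^a$ by
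$$s(y,p)_i=+1\iff\rho_i(p)\le y_i .$$
Let $w$ be an arbitrary function on $P$, and put
$$E(y)=\{(s(y,p),w(p)):p\in P\}.$$
This is a set of size at most $t$. Different points $p$ may give the same element.

**Lemma 4.** *Let $Y\subseteq[t]^a$ with $|Y|\ge t^a/(4d)$. Mark each element of $\bigcup_{y\in Y}E(y)$ independently with probability $1/2$. Then, with probability at least $2^{-b/10-1}$, there is a $y\in Y$ such that all elements of $E(y)$ are marked.*

**Proof.** Put $\varepsilon=1/\lambda$ and $D=aL/t$. By (4), $D\ge\lambda^4/2$.

*Step 1: balanced vectors.* Partition $[t]$ into *blocks* of $L$ consecutive integers. For $y\in[t]^a$ and $i\in[a]$, define the $i$th *window*
$$W_i(y)=\{p\in P:\rho_i(p)\text{ lies in the same block as }y_i\}.$$
Each window has $L$ elements. Windows with different indices are always counted separately. Call $y$ *balanced* if every $p\in P$ lies in at least $(1-\varepsilon)D$ windows.

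For uniformly random $y$, the number of windows containing a given $p$ is binomial with parameters $a$ and $L/t$, and so has mean $D$. By Chernoff's inequality, $y$ is unbalanced with probability at most
$$t\,e^{-\varepsilon^2D/2}\le t\,e^{-\lambda^2/4}\le\frac1{8d}.$$
Hence the set $Y_0$ of balanced members of $Y$ satisfies $|Y_0|\ge t^a/(8d)$.

*Step 2: large overlaps are rare.* We claim that for every set $F$ with $|F|\le t$, and every integer $h$ with $b/10<h\le t$,
$$\#\{y\in[t]^a\text{ balanced}:\ |E(y)\cap F|\ge h\}\le t^{a+2}\,2^{-h}. \tag{5}$$
We encode each such $y$ using a short, greedily chosen fingerprint, in the spirit of the Kleitman–Winston method. Put
$$u=\lceil(1-2\varepsilon)ha/t\rceil\le a,\qquad r=\lceil h/(\varepsilon L)\rceil .$$
Given $y$, take a set $J\subseteq P$ of $h$ points such that $(s(y,p),w(p))\in F$ for all $p\in J$.

We first find $p_1,\dots,p_r\in J$, with repetitions allowed, that together hit at least $u$ windows. Choose them one at a time. Since $y$ is balanced, there are at least $(1-\varepsilon)hD$ incidences between $J$ and the windows. While fewer than $u$ windows are hit, the hit windows account for at most $(u-1)L<(1-2\varepsilon)hD$ of these incidences. So some point of $J$ lies in at least $\varepsilon D$ windows that are not yet hit, and we choose it next. Since $r\varepsilon D\ge ha/t>u-1$, at most $r$ steps are needed. If fewer are used, repeat the last point.

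Now record the following data:

1. the points $p_1,\dots,p_r$ and the elements $(s(y,p_j),w(p_j))\in F$, in at most $t^{2r}$ ways;
2. a set $U\subseteq[a]$ of $u$ indices of hit windows, in at most $\binom au$ ways;
3. the values $y_i$ for $i\notin U$, in at most $t^{a-u}$ ways.

Let $i\in U$. Item 1 determines which of the numbers $\rho_i(p_1),\dots,\rho_i(p_r)$ are at most $y_i$. The block of $y_i$ contains one of these $r$ numbers. As it is an interval, it therefore contains the largest one that is at most $y_i$, or the smallest one that exceeds $y_i$. So the record leaves at most $2L$ possibilities for $y_i$.

Write the left side of (5) as $\beta t^a$. Using $\binom au\le(ea/u)^u$, we obtain
$$\beta\le t^{2r}\Big(\frac{2eaL}{ut}\Big)^u .$$
Since $ut\ge(1-2\varepsilon)ha$ and $h>d/(10\lambda)$,
$$\frac{2eaL}{ut}\le\frac{6L}h\le\frac{64\lambda^6}d=2^{-(\lambda-6\log\lambda-6)} .$$
By (4), $u\ge(1-4/\lambda)hd/t$, and hence
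$$u(\lambda-6\log\lambda-6)\ge\frac{hd}t(\lambda-6\log\lambda-10).$$
Also $2t\log t/(\varepsilon L)\le4d/\lambda^2\le d$, which gives
$$2r\log t\le2\log t+\frac{hd}t .$$
Combining these estimates and using (4) again,
$$\beta\le t^2\,2^{-(hd/t)(\lambda-6\log\lambda-11)}\le t^2\,2^{-h}.$$
This proves (5).

*Step 3: the second moment.* Let
$$X=\frac1{|Y_0|}\sum_{y\in Y_0}2^{|E(y)|}\,\mathbf 1[\text{all of }E(y)\text{ is marked}].$$
Then $\mathbb EX=1$. Applying (5) with $F=E(y')$ for each $y'\in Y_0$, we get
$$\mathbb EX^2=\frac1{|Y_0|^2}\sum_{y,y'\in Y_0}2^{|E(y)\cap E(y')|}
\le2^{b/10}+\sum_{b/10<h\le t}2^h\,\frac{t^{a+2}2^{-h}}{|Y_0|}.$$
The right side is at most $2^{b/10}+8dt^3\le2^{b/10+1}$. By Cauchy–Schwarz,
$$\Pr(X>0)\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\ge2^{-b/10-1}. \qquad ∎$$

### 4.2 Independent attempts

The axis-parallel hyperplanes through the points of a generic subset of an open unit cube cut that cube into open boxes. We call these the *cells* of the subset. If $Z$ is a cell of $Q$ and $q\in Q$, then $\sigma(z,q)$ is the same for all $z\in Z$. We denote it by $\sigma(Z,q)$ and put
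$$\Sigma(Z)=\{\sigma(Z,q):q\in Q\}.$$
Let
$$K=\{z\in(0,1)^b:\text{ at least }b/2\text{ coordinates of }z\text{ lie in }[1/4,3/4]\}.$$
By the symmetry of the binomial distribution, $\operatorname{vol}K\ge1/2$. Put $M=\lceil2^{b/5}\rceil$.

**Lemma 5.** *Every generic $t$-element set $Q\subset K$ has cells $Z_1,\dots,Z_M$ such that*

*(i) $\operatorname{vol}(Z_j\cap K)\ge\frac14(t+1)^{-b}$ for every $j$;*

*(ii) the $2M$ sets $\Sigma(Z_1),-\Sigma(Z_1),\dots,\Sigma(Z_M),-\Sigma(Z_M)$ are pairwise disjoint.*

**Proof.** Let $z$ be uniform in $(0,1)^b$. There are $(t+1)^b$ cells, so those violating (i) cover a part of $K$ of volume at most $1/4$. Hence the cell of $z$ satisfies (i) with probability at least $1/4$.

Let $q,q'\in Q$ and $v\in\{\pm1\}^b$. Considering the coordinates in which $q_i\in[1/4,3/4]$, we see that
$$\Pr\big(\sigma(z,q)=v\big)\le(3/4)^{b/2},$$
$$\Pr\big(\sigma(z,q)=-\sigma(z,q')\big)=\prod_{i=1}^b|q_i-q'_i|\le(3/4)^{b/2}.$$

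Suppose that fewer than $M$ cells satisfying (i) and (ii) have been chosen. The probability that adding the cell of $z$ violates (ii) is at most
$$(2M+1)\,t^2\,(3/4)^{b/2}.$$
This is less than $1/4$, because $2^{1/5}(3/4)^{1/2}=(243/256)^{1/10}<1$ and $t=2^{o(b)}$. So another cell can be added. ∎

### 4.3 The point set

Let $\Omega=(0,1)^{a+1}\times K\subset\mathbb R^d$. For a generic $t$-element set $P\subset\Omega$, the $i$th coordinates of its points cut $(0,1)$ into open intervals $I_i(0),\dots,I_i(t)$, listed from left to right. Let $\ell_i(j)$ be the length of $I_i(j)$.

**Lemma 6.** *There is a generic set $S\subset\Omega$ of $n$ points such that every $t$-element subset $P\subset S$ has the following properties:*

*(i) $\prod_{i=1}^{a+1}\prod_{j=1}^t\ell_i(j)\ge n^{-(t+1)}$;*

*(ii) every cell $C$ of $P$ with $\operatorname{vol}(C\cap\Omega)\ge n^{-1+1/(8d)}$ contains a point of $S$.*

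**Proof.** Choose $n$ independent uniform points of $\Omega$. Almost surely they form a generic set. Fix $t$ of the $n$ indices, let $P$ be the corresponding set, and let $\Pi$ be the product in (i).

The vectors $(\ell_i(1),\dots,\ell_i(t))$, for $i\le a+1$, are independent. Each is uniform on the simplex $\{x\in[0,1]^t:\sum_jx_j\le1\}$, and so has density at most $t!$ on $[0,1]^t$. Put $\theta=1-1/(2t+2)$. Since $\int_0^1x^{-\theta}\,dx=2t+2$,
$$\mathbb E\,\Pi^{-\theta}\le\big(t!\,(2t+2)^t\big)^{a+1}\le(2t+2)^{2td}.$$
As $\theta(t+1)=t+1/2$, Markov's inequality gives
$$\Pr\big(\Pi<n^{-(t+1)}\big)\le n^{-t-1/2}(2t+2)^{2td}.$$
There are at most $n^t$ choices of indices. So (i) fails for some $P$ with probability at most
$$n^{-1/2}(2t+2)^{2td}=2^{-d^3/2+O(d^2\lambda^2)}=o(1).$$

For (ii), condition on $P$ and fix a cell $C$ as in the statement. Each of the other $n-t\ge n/2$ points lies in $C$ independently, with probability at least $n^{-1+1/(8d)}$. So (ii) fails for some $P$ with probability at most
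$$n^t(t+1)^d\exp\big(-\tfrac12n^{1/(8d)}\big).$$
This is $o(1)$, because $n^{1/(8d)}=2^{d^2/8}$. ∎

### 4.4 Proof of Theorem 3(b)

Fix a set $S$ as in Lemma 6, and choose $f\in\mathcal F_d$ uniformly at random. Fix a $t$-element set $P\subset S$. We show that
$$\Pr\big(P\text{ is dominating in }T_f(S)\big)\le\exp\big(-2^{b/10-1}\big). \tag{6}$$
All cells and points chosen below depend only on $S$ and $P$, and not on $f$.

*Many cells are occupied.* Among the coordinates $i\le a+1$, take one that minimizes $\prod_{j=1}^t\ell_i(j)$. After relabelling, we may assume it is coordinate $a+1$. By Lemma 6(i),
$$\prod_{i=1}^a\prod_{j=1}^t\ell_i(j)\ge n^{-(t+1)a/(a+1)}.$$
For $y\in[t]^a$, put $V(y)=\prod_{i=1}^a\ell_i(y_i)$. The quantity $-\log_nV(y)$ is nonnegative. By the last inequality and (4), its average over $[t]^a$ is at most
$$\frac{t+1}t\cdot\frac a{a+1}\le\Big(1+\frac1{2d}\Big)\Big(1-\frac1d\Big)\le1-\frac1{2d}\le\Big(1-\frac1{4d}\Big)^2 .$$
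By Markov's inequality, the set
$$Y=\{y\in[t]^a:V(y)\ge n^{-1+1/(4d)}\}$$
has at least $t^a/(4d)$ elements.

Let $I$ be a longest interval among $I_{a+1}(0),\dots,I_{a+1}(t)$. Its length is at least $1/(t+1)$. Apply Lemma 5 to the projection of $P$ onto the last $b$ coordinates, obtaining $Z_1,\dots,Z_M$. For $y\in Y$ and $j\in[M]$, the box
$$C(y,j)=I_1(y_1)\times\dots\times I_a(y_a)\times I\times Z_j$$
is a cell of $P$. Since $4(t+1)^{b+1}=2^{O(d)}\le n^{1/(8d)}$, we have
$$\operatorname{vol}\big(C(y,j)\cap\Omega\big)\ge\frac{n^{-1+1/(4d)}}{4(t+1)^{b+1}}\ge n^{-1+1/(8d)}.$$
By Lemma 6(ii), $C(y,j)$ contains a point $x(y,j)\in S$. This point is not in $P$, because it lies in a cell of $P$.

*Some occupied cell beats $P$.* Let $\rho_i(p)$ be the rank of $p$ in $P$ in increasing order of the $i$th coordinate. In the notation of Section 4.1,
$$\sigma\big(x(y,j),p\big)=\big(s(y,p),w_j(p)\big)\qquad(p\in P),$$
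where $w_j(p)\in\{\pm1\}\times\Sigma(Z_j)$ does not depend on $y$. All these sign vectors lie in
$$G_j=\{\pm1\}^{a+1}\times\Sigma(Z_j).$$
By Lemma 5(ii), the sets $G_1,\dots,G_M$ are disjoint and their union contains no antipodal pair. Hence the values of $f$ on this union are independent uniform signs.

Let $A_j$ be the event that $x(y,j)$ beats every point of $P$ for some $y\in Y$. Call a sign vector marked if $f$ takes the value $1$ on it. Lemma 4, applied with $w=w_j$, gives $\Pr(A_j)\ge2^{-b/10-1}$. The event $A_j$ depends only on the restriction of $f$ to $G_j$, so $A_1,\dots,A_M$ are independent. If $P$ is dominating, none of them occurs. The probability of this is at most
$$\big(1-2^{-b/10-1}\big)^M\le\exp\big(-2^{b/10-1}\big),$$
which proves (6).

*The union bound.* There are at most $n^t\le2^{d^5}$ choices of $P$, and $b\ge d/\log d$. So the probability that $T_f(S)$ has a dominating set of size $t$ is at most
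$$2^{d^5}\exp\big(-2^{b/10-1}\big)\le2^{-d}.$$
Any smaller dominating set extends to one of size $t$. Therefore, with probability at least $1-2^{-d}$,
$$\operatorname{dom}T_f(S)\ge t+1\ge d(\log d-7\log\log d)+1 .$$
This proves Theorem 3(b) and completes the proof of Theorem 1. ∎

## 5. Two further results

### Dimension three

Let $m=\gamma(f)$ for the parity function $f(v)=v_1v_2v_3$. Pálvölgyi and Gyárfás [8] proved that $g(3)\le30+2m$ and $m\le17$, and asked for the value of $m$. Their question turns out to be equivalent to determining $g(3)$.

**Corollary 7.** *We have $g(3)=30+2m\ge36$.*

**Proof.** As observed in [8], $\mathcal F_3$ consists of three kinds of functions:

- the six functions $\pm v_i$, which have $\gamma=1$;
- the eight functions $\operatorname{maj}(\pm v_1,\pm v_2,\pm v_3)$, which have $\gamma=3$, since the maximum domination number of a majority tournament of three linear orders is exactly $3$ [2];
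- the two functions $\pm v_1v_2v_3$, which both have $\gamma=m$, by reflection in a coordinate.

Theorem 2 now gives $g(3)=30+2m$.

The parity tournament on $C=\{(1,2,3),(2,3,1),(3,1,2)\}$ is a directed triangle. So the parity tournament on $\{10x+y:x,y\in C\}$ consists of three directed triangles that beat one another cyclically. A dominating set of size two would miss one triangle $A$. Both its vertices would then be needed in the triangle that $A$ beats, leaving $A$ undominated. Thus $m\ge3$. ∎

### Enclosure sets

We recall the definitions of [8]. A tournament with arcs coloured from $[k]$ is *$k$-transitive* if each colour class is a transitive digraph. An *enclosure set* is a vertex set $R$ such that every vertex outside $R$ is the middle vertex of a monochromatic two-arc directed path with both ends in $R$.

Over all $k$-transitive tournaments, let $p(k)$ be the maximum domination number, and let $r(k)$ be the maximum size of a smallest enclosure set. The number $p(k)$ is finite by [5], and $r(k)\le2^kp(k)$ by [8, Corollary 1].

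**Theorem 8.** *For every $k\ge1$, we have $r(k)=2^kp(k)$.*

**Proof.** Let $T$ be $k$-transitive with $\operatorname{dom}T=p(k)$. For each $I\subseteq[k]$, let $B_I$ be a separate copy of $T$ in which the arcs with colours in $I$ are reversed. For $I\ne I'$, let $h=\max(I\triangle I')$, and name the two sets so that $h\in I'$. Direct all edges between these two copies from $B_I$ to $B_{I'}$, and give them colour $h$.

The resulting tournament is $k$-transitive. Indeed, two consecutive arcs of colour $h$ cannot both run between different copies, since the index of the middle copy would both contain and omit $h$. If exactly one of them runs between different copies, the required third arc is present by construction. If neither does, it is present by transitivity within the copy.

An enclosure set is dominating after any set of colours is reversed. Reversing the colours in $I$ turns $B_I$ into a copy of $T$ that no arc enters from outside. So every enclosure set contains at least $p(k)$ vertices of each of the $2^k$ copies. Hence $r(k)\ge2^kp(k)$, and the reverse inequality is [8, Corollary 1]. ∎

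The value of $m$ remains open. So does the second-order term of $g(d)/2^{2^{d-1}}$, which by Theorem 1 is $O(d\log\log d)$.

## References

[1] J. Ai and X. Yi, *The maximum domination number of $k$-majority tournaments*, arXiv:2607.23148 (2026).

[2] N. Alon, G. Brightwell, H. A. Kierstead, A. V. Kostochka and P. Winkler, *Dominating sets in $k$-majority tournaments*, J. Combin. Theory Ser. B 96 (2006), 374–387.

[3] I. Bárány and J. Lehel, *Covering with Euclidean boxes*, European J. Combin. 8 (1987), 113–119.

[4] D. J. Kleitman and K. J. Winston, *On the number of graphs without 4-cycles*, Discrete Math. 41 (1982), 167–172.

[5] N. Bousquet, W. Lochet and S. Thomassé, *A proof of the Erdős–Sands–Sauer–Woodrow conjecture*, J. Combin. Theory Ser. B 137 (2019), 316–319.

[6] P. Colinot and A. Newman, *Elections, fractional dichromatic number and domination in tournaments and digraphs*, arXiv:2609.35186 (2026).

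[7] J. Pach, *A remark on transversal numbers*, in: The Mathematics of Paul Erdős II, Springer, 1997, 310–317.

[8] D. Pálvölgyi and A. Gyárfás, *Domination in transitive colorings of tournaments*, J. Combin. Theory Ser. B 107 (2014), 1–11; arXiv:1302.4677.
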